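# The Noisy DNA Storage Channel: Capacity, Strong Converse and Reliability Function

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the DNA storage channel, in which $M$ short molecules are each read a random number of times through noise and the reads are returned in random order. We give a single-letter formula for its capacity, with a strong converse. The formula holds for every molecule length proportional to $\log M$, every discrete memoryless noise model and every sampling distribution of finite mean, and it allows synthesis errors. The converse argument also yields a sphere packing bound, which is shown to be tight. Both converses rest on a lemma that bounds the image size of a codeword under a *message dependent* state sequence, stated in the style of a lemma of Tyagi and Narayan for the Gelfand-Pinsker channel.

## I. Introduction

We study a channel whose input is a pool of $M$ molecules, each a word of length $L$, where $(\log M)/L\to r>0$. Each molecule produces a random number of noisy reads. The receiver sees all the reads but is not told which molecule produced which. This is the standard model of DNA data storage [2], [6].

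Its capacity was found for noiseless reads in [2], [3]. For at most one read per molecule through a binary symmetric channel (BSC) with crossover probability $p<1/4$, it was found in [3] under the condition $2r<\log 2-h(2p)$. Repeated reads and more general discrete memoryless channels (DMCs) $W$ were treated in [4], [5]. In these cases the capacity has the form
$$\max_P\sum_{d\ge1}\pi_d\,\big(I_d(P)-r\big),\tag{1}$$
where $\pi_d$ is the probability of $d$ reads, and $I_d(P)$ is the mutual information between an input with pmf $P$ and $d$ conditionally independent outputs of $W$. The noisy converses work with distances between molecules, and they require $r$ to lie below a threshold set by the noise. The remaining range is posed as an open problem in [6]. For single reads the conjectured answer is $\pi_1(C_W-r)^+$, where $C_W$ is the capacity of $W$.

Here we determine the *capacity* for every $r$ and prove a *strong converse*. The single-read conjecture is true. With repeated reads, however, (1) must be replaced by a different expression. We then determine the *reliability function*. As consequences, we obtain the capacity with insertions and deletions, and that of the noisy torn-paper channel [7], [8].

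Our sequence of results (lemma, strong converse, sphere packing bound) follows Tyagi and Narayan [1]. They let each message have its own good state sequences, compare its image under the true channel with its image under a channel that reveals the state, and pack the images. Our lemma makes a loosely similar comparison, using auxiliary channels that reveal which reads come from a common molecule.

## II. Preliminaries

Logarithms are natural, $[d]=\{1,\dots,d\}$, $\|\cdot\|$ denotes cardinality, and $P_x$ is the type of a word $x$.

Let $\mathcal X,\mathcal Y$ be finite alphabets and $\mathcal S$ a countable set of states. A state $s$ specifies a number of reads $d(s)\ge0$ and a stochastic matrix $W_s:\mathcal X\to\mathcal Y^{d(s)}$. Its marginal on the reads in $A\subseteq[d(s)]$ is $W_{s,A}$. The reads of a molecule need not be conditionally independent, so they may share a synthesis error.

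The states $S_1,\dots,S_M$ are i.i.d. with pmf $\mathtt P_S$ and are known to neither terminal. We assume $\bar d=\mathbb E\,d(S)<\infty$, and $L=L_M$ with $(\log M)/L\to r\in(0,\infty)$.

Given a pool $\mathbf x=(x_1,\dots,x_M)\in(\mathcal X^L)^M$ and states $\mathbf s$, the molecules independently produce tuples of reads
$$\mathbf Y_m=(Y_{m,1},\dots,Y_{m,d(s_m)})\sim W^L_{s_m}(\cdot\mid x_m).$$
The output $\mathbf O$ lists all $N=\sum_m d(s_m)$ reads in uniformly random order. Thus
$$\mathbb W(\mathbf o\mid\mathbf x,\mathbf s)=\frac1{N!}\sum_\sigma\prod_{m=1}^M W^L_{s_m}(\mathbf o_{\sigma,m}\mid x_m),\tag{2}$$
where $\sigma$ ranges over bijections from the pairs $(m,j)$ to $[N]$, and $\mathbf o_{\sigma,m}=(o_{\sigma(m,j)})_{j\in[d(s_m)]}$.

A code with $K$ messages and list size $\ell$ consists of pools $f(k)$ and decoding sets $\mathcal D(k)$, $k\in[K]$, such that no output lies in more than $\ell$ decoding sets. Unless stated otherwise, $\ell=1$. The rate is $(\log K)/(ML)$. The error probability $e$ is the probability that $\mathbf O\notin\mathcal D(k)$ when a uniformly chosen message $k$ is sent.

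**Definition 1.** For $0<\epsilon<1$, the *$\epsilon$-capacity* $C_\epsilon$ is the supremum of the lower limits of the rates of code sequences with $e\le\epsilon$ for all large $M$.

**Definition 2.** The *reliability function* $E(R)$ is the supremum of $\liminf_M-\frac1M\log e$ over code sequences whose rates have lower limit at least $R$.

Let $\Pi(T)$ be the set of partitions of a finite set $T$. For a pmf $P$ on $\mathcal X$ and $(X,Y_1,\dots,Y_{d(s)})\sim P\times W_s$, put
$$c_s(P)=\max_{T\subseteq[d(s)]}\ \min_{\mathcal Q\in\Pi(T)}\Big[\sum_{A\in\mathcal Q}\big(H(Y_A)-r\big)-H(Y_T\mid X)\Big],\tag{3}$$
where $T=\emptyset$ contributes $0$. This function is continuous in $P$. The one-block partition shows that $0\le c_s(P)\le\log\|\mathcal X\|$.

## III. Statement of Results

For a pool $\mathbf x$ and $R\ge0$, let
$$\mathcal A_R(\mathbf x)=\Big\{\mathbf s\in\mathcal S^M:\ \sum_m c_{s_m}(P_{x_m})\le MR\Big\}.$$
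The following is our counterpart of [1, Lemma 1]. The image size characterization of [9], used there, does not apply because (2) is not a product channel. The role of its auxiliary random variable is played here by a small subsample of the pool.

**Lemma 1.** *Let $\mathcal S$ be finite, $\epsilon,\tau>0$ and $R\ge0$. Consider a code with $K$ messages and list size $\ell$. Suppose that for every message $k$ there is an $\mathbf s\in\mathcal A_R(f(k))$, possibly depending on $k$, with*
$$\mathbb W(\mathcal D(k)\mid f(k),\mathbf s)\ge\epsilon .$$
*Then, for all $M$ exceeding a bound that does not depend on the code,*
$$\frac1{ML}\log\frac K\ell\le R+\tau .$$

The lemma supplies the converse parts of our two theorems.

**Theorem 2** *(Capacity and Strong Converse). For every $r>0$ and $0<\epsilon<1$,*
$$C_\epsilon=C:=\max_P\sum_s\mathtt P_S(s)\,c_s(P).$$

**Theorem 3** *(Reliability Function). Suppose that $\mathbb E\,e^{t\,d(S)}<\infty$ for some $t>0$, and let*
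$$E_{SP}(R)=\sup_{\lambda\ge0}\max_P\Big[-\lambda R-\log\sum_s\mathtt P_S(s)e^{-\lambda c_s(P)}\Big].$$
*Then, for every $R>0$,*
$$E_{SP}(R)\le E(R)\le\lim_{R'\uparrow R}E_{SP}(R').$$

Since $E_{SP}$ is convex and nonincreasing, the two bounds agree at all rates but at most one. If a molecule can go unread, as under Poisson sampling, then $E_{SP}$ is finite and they agree at every $R>0$.

**Corollary 4.** *The following hold for every $0<\epsilon<1$.*

*(a) Suppose a molecule is read $d$ times with probability $\pi_d$, independently through a DMC $W$. Then*
$$C_\epsilon=\max_P\sum_{d\ge1}\pi_d\Big[\min\big\{I_d(P)-r,\ d\,(I_1(P)-r)\big\}\Big]^+.\tag{4}$$
*For $\lfloor\alpha M\rfloor$ uniform draws with replacement, (4) holds with $\pi$ Poisson of mean $\alpha$.*

*(b) In (a), let each read instead replace every letter independently by a random string of length at most $b$. Let $C^{(t)}$ be the right side of (4) with $P$ a pmf on $\mathcal X^t$ and with $I_d$ the mutual information per letter between the input block and its $d$ reads. Then, for every $t\ge1$,*
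$$C^{(t)}-\bar d\,\frac{\log(bt+1)}t\le C_\epsilon\le C^{(t)}.$$

*(c) Let a word of length $n$ pass through a DMC with $C_W>0$. Let it then be torn after each letter independently with probability $p_n$, where $p_n\log n\to a\in(0,\infty)$, and let the fragments be shuffled. The $\epsilon$-capacity per letter is $C_W\,e^{-a/C_W}$.*

*Remark 1.* With at most one read per molecule, (4) equals $\pi_1(C_W-r)^+$. By (b) and Dobrushin's capacity formula [15], the same expression holds with insertions and deletions.

*Remark 2.* Take a BSC with $0<p<1/2$ and Poisson sampling. The uniform input is optimal. Put
$$r_0=I(Y_1\wedge Y_2)=\log2-h(2p(1-p)).$$
Since $dI_1-I_d$ is convex in $d$ and vanishes at $d=1$, (4) equals (1) for $r\le r_0$. It is strictly smaller for $r_0<r<C_W$. For $r\ge C_W$ it is zero at every coverage depth, although (1) is positive at large depth whenever $r<\log 2$. Expression (1) is stated in [5] as a lower bound with no noise dependent restriction on $r$; Corollary 4 shows that such a restriction is needed.

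*Remark 3.* The minimum in (3) is the Dilworth truncation of entropy, which also governs info-clustering [13]. The value $r_0$ is the threshold for matching two correlated databases [14]. That sampling outages dominate the error probability was observed, on the achievability side, in [5].

## IV. Proofs of Results

### Proof of Lemma 1

Let $d_*=\max_s d(s)$. Constants in $O(\cdot)$ depend only on the channel and $r$, and all $o(1)$ terms are uniform over pools and state sequences.

Fix $\delta>0$ and a message $k$, with pool $\mathbf x$ and state sequence $\mathbf s$ as in the hypothesis. Probabilities below are conditional on $(\mathbf x,\mathbf s)$. The images of the pool under the auxiliary channels $W_{s,A}$ are measured by
$$\Lambda_{s,A}(\mathbf y_A)=\sum_{m=1}^M W^L_{s,A}(\mathbf y_A\mid x_m).$$
Set
$$w_s(\mathbf y)=\max_{\mathcal Q\in\Pi([d(s)])}\prod_{A\in\mathcal Q}\Lambda_{s,A}(\mathbf y_A),$$
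with $w_s=1$ if $d(s)=0$. These quantities depend on the message and will never be evaluated.

*Step 1: The image under the true channel.* We claim that with probability $1-o(1)$,
$$N!\,\mathbb W(\mathbf O\mid\mathbf x,\mathbf s)\le L^{O(M)}\prod_m w_{s_m}(\mathbf Y_m).\tag{5}$$

Attach to read $j$ of molecule $m$ the mark $(s_m,\,j,\,\lceil\log w_{s_m}(\mathbf Y_m)\rceil)$. Almost surely
$$e^{-O(L)}\le W^L_{s_m}(\mathbf Y_m\mid x_m)\le w_{s_m}(\mathbf Y_m)\le M^{d_*},$$
so there are $O(L)$ possible marks.

Let $\tilde{\mathbf O}$ be the marked output and $\tilde p$ its pmf. An output has at most $\Gamma=L^{O(M)}$ markings. The marked lists with $\tilde p(\tilde{\mathbf o})<\mathbb W(\mathbf o\mid\mathbf x,\mathbf s)/(L\Gamma)$ therefore have total probability at most $1/L$. It suffices to prove (5) with $\tilde p(\tilde{\mathbf O})$ in place of $\mathbb W(\mathbf O\mid\mathbf x,\mathbf s)$.

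The number $N!\,\tilde p(\tilde{\mathbf O})$ is the sum in (2), restricted to those $\sigma$ that reproduce the marks. Let $U$ be the sum of the third components of all marks with $j=1$. Every such $\sigma$ satisfies
$$\prod_m w_{s_m}(\mathbf O_{\sigma,m})\le e^U\le e^M\prod_m w_{s_m}(\mathbf Y_m).$$
Moreover, if $s_m=s$, then $\mathbf O_{\sigma,m}$ is a tuple $\mathbf Y_\alpha=(Y_{\alpha(j),j})_{j\in[d(s)]}$ for a map $\alpha:[d(s)]\to\{m':s_{m'}=s\}$. These maps, one for each $m$, determine $\sigma$. Consequently,
$$N!\,\tilde p(\tilde{\mathbf O})\le e^M\prod_m w_{s_m}(\mathbf Y_m)\prod_m Z_m,\qquad Z_m=\sum_\alpha\frac{W^L_{s_m}(\mathbf Y_\alpha\mid x_m)}{w_{s_m}(\mathbf Y_\alpha)}.$$
Terms with zero numerator are omitted, and $Z_m=1$ if $d(s_m)=0$.

Group the maps $\alpha$ by the partition $\mathcal Q$ formed by their level sets. Distinct molecules are independent, so
$$\sum_{\alpha\text{ with partition }\mathcal Q}\Pr\{\mathbf Y_\alpha=\mathbf y\}\le\prod_{A\in\mathcal Q}\Lambda_{s,A}(\mathbf y_A)\le w_s(\mathbf y).$$
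Hence $\mathbb EZ_m\le\|\Pi([d_*])\|$. By Markov's inequality, $\frac1M\sum_mZ_m\le L$ with probability $1-O(1/L)$. On that event $\prod_mZ_m\le L^M$ by the inequality of arithmetic and geometric means. This proves (5).

*Step 2: The auxiliary subsample.* Let $J=\lceil M/L\rceil$. For $\mathbf u=(u_1,\dots,u_J)\in(\mathcal X^L)^J$, put
$$\hat q_{s,A}=\frac1J\sum_{i=1}^J W^L_{s,A}(\cdot\mid u_i).$$
Say that molecule $m$ is *covered* if, for every nonempty $A\subseteq[d(s_m)]$,
$$\Lambda_{s_m,A}(Y_{m,A})\le 2L^2\max\big\{W^L_{s_m,A}(Y_{m,A}\mid x_m),\ M\hat q_{s_m,A}(Y_{m,A})\big\}.\tag{6}$$
We claim that for some $\mathbf u$ the expected number of uncovered molecules is $O(M/L)$. The subsampling is as in channel resolvability [10], and the symmetry argument is as in [11].

Fix $(s,A)$. Draw $u_0,\dots,u_J$ independently and uniformly from the pool, and let $Y\sim W^L_{s,A}(\cdot\mid u_0)$. Put
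$$\bar q=\frac1{J+1}\sum_{i=0}^JW^L_{s,A}(\cdot\mid u_i).$$
Since $\bar q$ is symmetric in $u_0,\dots,u_J$,
$$\mathbb E\,\frac{\Lambda_{s,A}(Y)}{M\bar q(Y)}=\mathbb E\sum_{y:\,\bar q(y)>0}\bar q(y)\,\frac{\Lambda_{s,A}(y)}{M\bar q(y)}\le1 .$$
Thus $\Lambda_{s,A}(Y)\le LM\bar q(Y)$ except with probability $1/L$. Also,
$$M\bar q\le L\,W^L_{s,A}(\cdot\mid u_0)+M\hat q_{s,A}.$$
On average over $\mathbf u$, therefore, at most $M/L$ molecules in state $s$ violate (6) for this $A$. Summing over $(s,A)$ proves the claim. Fix such a $\mathbf u=\mathbf u(k)$.

*Step 3: A reference pmf depending only on $\mathbf u$.* Let $q_0$ be the uniform mixture of the following pmfs on tuples of at most $d_*$ reads:

- all the $\hat q_{s,A}$ with $A$ nonempty;
- all the $V^L$, where $V$ is a type of length $L$ on $\mathcal Y^i$ and $1\le i\le d_*$.

There are $L^{O(1)}$ components. Writing $\hat H$ for empirical entropy, we get
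$$q_0(\mathbf y_A)\ge L^{-O(1)}\max\big\{\hat q_{s,A}(\mathbf y_A),\ e^{-L\hat H(\mathbf y_A)}\big\}.\tag{7}$$

Define a pmf $q_{\mathbf u}$ on outputs as follows. Draw $g$ uniformly from $\{0,\dots,d_*M\}$, draw $g$ independent tuples from $q_0$, and list all their reads in random order.

Suppose the $N$ positions of $\mathbf o$ are split into $g$ tuples with contents $\mathbf z_1,\dots,\mathbf z_g$. Each of the $g!$ orderings of these tuples gives a different way of generating $\mathbf o$. Since $g!\ge M^ge^{-M}$,
$$N!\,q_{\mathbf u}(\mathbf o)\ge\frac{e^{-M}}{d_*M+1}\prod_{i=1}^gMq_0(\mathbf z_i).\tag{8}$$

*Step 4: Comparison.* Call molecule $m$ *good* if it is covered and, for all nonempty $A$,
$$W^L_{s_m,A}(Y_{m,A}\mid x_m)\le e^{-L(H(Y_A\mid X)-\delta)},\qquad\hat H(Y_{m,A})\le H(Y_A)+\delta,\tag{9}$$
where the entropies $H$ are computed under $P_{x_m}\times W_{s_m}$. By Chebyshev's inequality and the uniform continuity of entropy, (9) fails with probability $o(1)$. So with probability $1-o(1)$, all but $\delta M$ molecules are good.

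Consider a good molecule, and drop the subscript $s_m$. Write $c=c_{s_m}(P_{x_m})$, and let $\mathcal Q$ attain the maximum defining $w(\mathbf Y_m)$. Let $\mathcal Q_1$ consist of the blocks of $\mathcal Q$ for which the first term attains the maximum in (6). Put $\mathcal Q_2=\mathcal Q\setminus\mathcal Q_1$, and let $T$ be the union of the blocks in $\mathcal Q_1$.

For $A\in\mathcal Q_2$, (6) and (7) give
$$\Lambda_A(Y_{m,A})\le L^{O(1)}Mq_0(Y_{m,A}).$$
For the other blocks, (3) provides a partition $\mathcal Q'$ of $T$ with
$$\sum_{A\in\mathcal Q_1}H(Y_A\mid X)\ge H(Y_T\mid X)\ge\sum_{A\in\mathcal Q'}\big(H(Y_A)-r\big)-c .$$
By (6), (9), (7) and $M=e^{L(r+o(1))}$, it follows that for large $M$,
$$\prod_{A\in\mathcal Q_1}\Lambda_A(Y_{m,A})\le e^{L(c+O(\delta))}\prod_{A\in\mathcal Q'}Mq_0(Y_{m,A}).$$
Thus the partition $\mathcal Q_m=\mathcal Q'\cup\mathcal Q_2$ of $[d(s_m)]$ satisfies
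$$w_{s_m}(\mathbf Y_m)\le e^{L(c+O(\delta))}\prod_{A\in\mathcal Q_m}Mq_0(Y_{m,A}).\tag{10}$$

For a molecule that is not good, let $\mathcal Q_m$ be the partition into singletons. Since $w_{s_m}\le M^{d_*}$, (7) shows that (10) holds with $e^{O(L)}$ as its first factor.

Multiply (10) over $m$, and use (5), (8) and $\mathbf s\in\mathcal A_R(\mathbf x)$. With probability $1-o(1)$,
$$\mathbb W(\mathbf O\mid\mathbf x,\mathbf s)\le e^{ML(R+O(\delta))}\,q_{\mathbf u(k)}(\mathbf O).$$

*Step 5: Packing.* The last event intersects $\{\mathbf O\in\mathcal D(k)\}$ in probability at least $\epsilon/2$. Hence, for every $k$,
$$q_{\mathbf u(k)}(\mathcal D(k))\ge\frac\epsilon2\,e^{-ML(R+O(\delta))}.$$
Over messages that share the same $\mathbf u(k)$, the left sides sum to at most $\ell$. There are only $\|\mathcal X\|^{LJ}=e^{O(M)}$ values of $\mathbf u$. Taking $\delta$ small proves the lemma. ∎

### Proof of Theorem 2

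*Converse.* Consider codes with $e\le\epsilon$, and fix $\delta>0$. Choose a finite $\mathcal S_0\subseteq\mathcal S$ with $\mathbb E[d(S)\mathbf 1(S\notin\mathcal S_0)]\le\delta$. Form a truncated channel by merging the other states into one state with no reads.

With probability $1-o(1)$, truncation removes at most $2\delta M$ reads. Given a truncated output, run the original decoder on every list obtainable by inserting at most $2\delta M$ reads. This gives a code for the truncated channel with error at most $\epsilon+o(1)$ and list size
$$\ell\le e^{O(M)}\|\mathcal Y\|^{2\delta ML}.$$

For large $M$, at least a fraction $(1-\epsilon)/3$ of the messages have success probability at least $(1-\epsilon)/2$. For each of them, the variables $c_{S_m}(P_{x_m})$ are independent and bounded, with means at most $C$. By Chebyshev's inequality, $\mathcal A_{C+\delta}(f(k))$ has probability $1-o(1)$. It therefore contains a state sequence with success probability at least $(1-\epsilon)/3$.

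Lemma 1, applied to these messages with $\tau=\delta$, gives
$$\frac{\log K}{ML}\le C+2\delta+2\delta\log\|\mathcal Y\|+o(1).$$
Since $\delta$ is arbitrary, $C_\epsilon\le C$.

*Achievability.* Fix $P$ and $R,\delta>0$, and write $c_s=c_s(P)$. Fix a finite nonempty set $\mathcal S_0$ of states with $c_s>0$; if there is none, this $P$ needs no argument. Let $d_*=\max_{s\in\mathcal S_0}d(s)$, and let $T_s$ attain the maximum in (3). Draw $K=\lceil e^{MLR}\rceil$ pools with i.i.d. letters of pmf $P$.

Call $(x,\mathbf y_{T_s})$ *$s$-typical* if it is strongly typical for $P\times W_{s,T_s}$. Choose the typicality constant small enough that, by the standard estimates [9], the following holds for large $L$ and every $\mathcal Q\in\Pi(T_s)$. If $x$ and the $\mathbf y_A$, $A\in\mathcal Q$, are independent and each has its i.i.d. marginal law, then they are $s$-typical with probability at most
$$\exp\Big[-L\Big(\sum_{A\in\mathcal Q}H(Y_A)-H(Y_{T_s}\mid X)-\delta\Big)\Big].\tag{11}$$

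A *labeling* of the output gives each read either the label $*$ or a label $(s,j)$ with $s\in\mathcal S_0$ and $j\in T_s$. For a labeling, let $\mathcal B_s$ be the set of words $x$ that are $s$-typical with some tuple of reads labeled $(s,j)$, $j\in T_s$. The labeling is *admissible* if
$$P^L(\mathcal B_s)\le e^{-L(c_s-4\delta)},\qquad s\in\mathcal S_0 .$$
Put $\mathcal B_*=\mathcal X^L$ and $c_*=0$. A pool $\mathbf x$ is *accepted* if, for some admissible labeling and some $v_1,\dots,v_M\in\mathcal S_0\cup\{*\}$,
$$x_m\in\mathcal B_{v_m}\ \text{ for all }m,\qquad\sum_mc_{v_m}\ge M(R+5\delta).$$
The decoder returns a message if its pool is the only one accepted.

If $N\le M\sqrt L$, there are $e^{o(ML)}$ choices of labeling and of $(v_m)$. A wrong pool is independent of the output, so it passes each choice with probability at most $e^{-ML(R+\delta)}$. The probability that $N\le M\sqrt L$ and some wrong pool is accepted is therefore $e^{-\Omega(ML)}$.

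For the true pool, condition on the states. For $s\in\mathcal S_0$ and $\alpha:T_s\to\{m:S_m=s\}$, let
$$G_{s,\alpha}=e^{Lc_s}\,P^L\big\{x:\ (x,(Y_{\alpha(j),j})_{j\in T_s})\text{ is }s\text{-typical}\big\}.$$
At most $M^{\|\mathcal Q\|}$ maps $\alpha$ have level-set partition $\mathcal Q$. By (11) and the choice of $T_s$, for large $M$,
$$\sum_{s,\alpha}\mathbb E\,G_{s,\alpha}\le e^{3\delta L}.$$

We now use the deletion method of Rödl and Ruciński (see [12]). Let $\nu=\lfloor\delta M/d_*\rfloor$. Let $\Sigma$ be the sum of $\prod_{i=1}^\nu G_{s_i,\alpha_i}$ over all sequences in which the $\alpha_i$ have pairwise disjoint ranges. By independence, $\mathbb E\,\Sigma\le e^{3\delta L\nu}$.

Suppose that for every set $F$ of at most $\delta M$ molecules, the sum of $G_{s,\alpha}$ over maps avoiding $F$ exceeds $e^{4\delta L}$. Choosing the $\alpha_i$ one after another then shows that $\Sigma>e^{4\delta L\nu}$. This has probability at most $e^{-\delta L\nu}=e^{-\Omega(ML)}$.

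Otherwise, fix an $F$ for which the sum is at most $e^{4\delta L}$. Give read $j$ of molecule $m$ the label $(S_m,j)$ when $m\notin F$, $S_m\in\mathcal S_0$ and $j\in T_{S_m}$. Label all other reads $*$. This labeling is admissible by the union bound.

The molecules with states in $\mathcal S_0$ fail to be typical with their own reads independently, each with probability $e^{-\Omega(L)}$. So more than $\delta M$ of them fail with probability at most $2^Me^{-\Omega(ML)}$. Take $v_m=S_m$ for the typical ones outside $F$, and $v_m=*$ for all other molecules. With $\delta'=\delta(5+2\log\|\mathcal X\|)$, we conclude that some code satisfies
$$e\le\Pr\Big\{\sum_mc_{S_m}\mathbf 1(S_m\in\mathcal S_0)<M(R+\delta')\Big\}+\Pr\{N>M\sqrt L\}+e^{-\Omega(ML)}.\tag{12}$$

For $R<C$, take $P$ optimal, $\mathcal S_0$ large and $\delta$ small. All three terms then tend to zero. ∎

### Proof of Theorem 3

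*Lower bound.* Under the moment assumption, $\Pr\{N>M\sqrt L\}\le e^{-\Omega(M\sqrt L)}$. So only the first term of (12) matters on the scale $M$. For $\lambda\ge0$, Chernoff's bound gives it an exponent of at least
$$-\lambda(R+\delta')-\log\mathbb E\,e^{-\lambda c_S\mathbf 1(S\in\mathcal S_0)}.$$
Let $\delta\downarrow0$ and $\mathcal S_0\uparrow\{s:c_s>0\}$, and optimize over $\lambda$ and $P$. This gives $E(R)\ge E_{SP}(R)$.

*Upper bound.* As in [1], we change the law of the states so that Lemma 1 forces errors. Let $0<R'<R$ with $E'=E_{SP}(R')<\infty$. Take $\delta>0$ with $R'+4\delta<R$, and put $\lambda_0=(E'+\delta)/\delta$. Since the $c_s$ are uniformly bounded, there is a finite $\mathcal S_0$ such that
$$\psi(\lambda,P):=-\log\sum_{s\in\mathcal S_0}\mathtt P_S(s)e^{-\lambda c_s(P)}\le\lambda R'+E'+\delta$$
for all $P$ and all $0\le\lambda\le\lambda_0$.

For a message $k$ with pool $\mathbf x$, put
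$$A(k)=\mathcal A_{R'+2\delta}(\mathbf x)\cap\mathcal S_0^M,\qquad\gamma(\lambda)=\frac1M\sum_m\psi(\lambda,P_{x_m}).$$
The function $\gamma$ is smooth and concave with $\gamma(0)\ge0$. Hence $\gamma'(\lambda_0)\le\gamma(\lambda_0)/\lambda_0\le R'+\delta$. Let $\lambda$ be the least point of $[0,\lambda_0]$ with $\gamma'(\lambda)\le R'+\delta$. Either $\lambda=0$ or equality holds.

Let $\tilde{\mathtt P}$ be the product pmf on $\mathcal S_0^M$ whose $m$th factor is proportional to $\mathtt P_S(s)e^{-\lambda c_s(P_{x_m})}$. Then
$$\frac1M D(\tilde{\mathtt P}\,\|\,\mathtt P_S^M)=\gamma(\lambda)-\lambda\gamma'(\lambda)\le E'+\delta .$$
Under $\tilde{\mathtt P}$, the mean of $\frac1M\sum_mc_{S_m}(P_{x_m})$ is $\gamma'(\lambda)$. By Chebyshev's inequality, $\tilde{\mathtt P}(A(k))=1-o(1)$, uniformly in $k$. The data processing inequality now gives
$$-\log\mathtt P_S^M(A(k))\le\frac{M(E'+\delta)+\log2}{1-o(1)}\le M(E'+2\delta).$$

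Apply Lemma 1 with the state set $\mathcal S_0$. At most $e^{ML(R'+3\delta)}$ messages have an $\mathbf s\in A(k)$ with success probability at least $1/2$. For codes of rate at least $R-o(1)$, this is fewer than half of all messages. Each remaining message is decoded incorrectly with probability more than $1/2$ throughout $A(k)$. Therefore
$$e\ge\tfrac14\,e^{-M(E'+2\delta)},$$
and letting $\delta\downarrow0$ gives $E(R)\le E_{SP}(R')$. ∎

### Proof of Corollary 4

(a) By conditional independence, the bracket in (3) equals $\sum_{A\in\mathcal Q}\varphi(\|A\|)$, where $\varphi(i)=I_i(P)-r$. If $\varphi(1)\le0$, the singleton partition shows that $c_d(P)=0$.

Suppose $\varphi(1)>0$. The function $\varphi$ is nondecreasing and concave, because its increments are $H(Y_{i+1}\mid Y_{[i]})-H(Y_1\mid X)$. For a partition of $t\ge2$ reads into $g$ blocks, concavity gives
$$\sum_{A\in\mathcal Q}\varphi(\|A\|)\ge\frac{g-1}{t-1}\,t\varphi(1)+\frac{t-g}{t-1}\,\varphi(t).$$
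The two weights sum to one, so the minimum over partitions is $\min\{t\varphi(1),\varphi(t)\}$. This is nondecreasing in $t$, and (4) follows from Theorem 2.

Under Poisson sampling of mean $\alpha'$, the output is a list of Poisson$(\alpha'M)$ independent uniform draws. With probability $1-o(1)$, it can be shortened to $\lfloor\alpha M\rfloor$ draws if $\alpha'>\alpha$, and obtained by shortening such a list if $\alpha'<\alpha$. Continuity of (4) in $\alpha'$ completes (a).

For (b) and (c) we use the following observation. Suppose two channels with the same inputs are coupled so that, with probability $1-o(1)$, the output of the second is among $\ell$ candidates computed from the output of the first. A code for the second channel is then a code of list size $\ell$ for the first. Retaining a random subset of $\lfloor K/(\ell M)\rfloor$ messages gives an ordinary code, and raises the expected error by $o(1)$. The loss in $\log K$ is $\log\ell+O(\log M)$. Outputs may be regarded as multisets here, since their order carries no information.

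(b) Compare the channel with one that keeps only the first $\lfloor L/t\rfloor$ blocks of $t$ letters and shows the block boundaries in every read. The latter is an instance of (a) over $\mathcal X^t$, with $r$ replaced by $tr$. Its capacity per original letter is $C^{(t)}$.

With probability $1-o(1)$ there are at most $(\bar d+o(1))M$ reads. The parsed output then determines the true output up to $e^{O(M)}$ candidates. The true output determines the parsed one up to $(bt+1)^{(\bar d+o(1))ML/t}$ candidates. The observation gives both inequalities.

(c) Fix $\eta>0$ and an integer $B$. Divide the word into cells of $L=\lceil\eta\log n\rceil$ letters. Regard each group of $B$ consecutive cells as a molecule of length $L$ over $\mathcal X^B$. Then $M=\lfloor n/(BL)\rfloor$ and $r=1/\eta$.

A cell is *broken* if a tear follows one of its letters. Cells are broken independently, with probability tending to $\theta=1-e^{-a\eta}$. Let the state of a molecule be its set of broken cells. Let its reads be the noisy versions of its maximal runs of unbroken cells, a run of $j$ cells being a word over $\mathcal Y^j$. The state set is finite and its pmf converges, so the proof of Theorem 2 applies unchanged.

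The singleton partition shows that $c_s(P)\le\sum_{\text{runs}}(jC_W-1/\eta)^+$. Equality holds when the $B$ input letters are independent and capacity achieving, since the reads are then independent. The capacity per letter of this molecule channel is therefore
$$\frac1B\,\mathbb E\sum_{\text{runs}}(jC_W-1/\eta)^+.\tag{13}$$

The fragments determine the reads up to $e^{o(n)}$ candidates, since it suffices to mark the $O(n/L)$ positions where reads begin and end. Conversely, two reads lie in the same fragment only if they are joined across molecule boundaries. So, with probability $1-o(1)$, the fragments are determined by the reads together with:

- at most $M$ joins, each specified by $2\log n$ nats;
- at most $(\theta+o(1))n$ letters lying outside the reads;
- $O(n/\log n)$ positions where fragments and reads begin and end, the fragments being listed in the order of their first reads and those without reads last.

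This gives $\log\ell\le n\big(\theta\log\|\mathcal Y\|+2/(B\eta)+o(1)\big)$.

Let $B\to\infty$ and then $\eta\downarrow0$. The loss in rate vanishes, and (13) tends to
$$\lim_{\eta\downarrow0}\sum_{j\ge1}\theta^2(1-\theta)^j(jC_W-1/\eta)^+=a^2\int_0^\infty e^{-az}(zC_W-1)^+\,dz=C_W\,e^{-a/C_W}.\qquad∎$$
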